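# Exact moduli space metric of excited multi-vortices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the moduli space metric of $N$ vibrating BPS vortices for every $N$, any set of shape modes and arbitrary amplitudes. The excitation acts as a dynamical magnetic impurity. The potential is exactly quadratic in it, and the metric splits into a Samols-type block and a Green's function. A positive amplitude of the lowest shape mode increases the metric in every direction, and every slow motion excites this mode. We prove that no set of shape modes, at any amplitude, gives the relativistic dispersion relation. We identify the missing modes for $N$ vortices and give a local formula for the Lorentz contraction of each core. For one vortex, three coordinates suffice to make both the contraction and the shape mode frequency exact.

## I. Introduction

At critical coupling, the Abelian-Higgs model in (2+1) dimensions has a $2N$-dimensional moduli space of static $N$-vortex solutions [1]. Slow vortices follow its geodesics [2,3]. Samols showed that its metric can be read off from the Higgs field near its zeros [4].

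Vortices also vibrate. The frequencies of their shape modes depend on the moduli [5,6], so excited vortices exert forces on each other and depart strongly from the geodesic flow [7–9]. A collective coordinate model (CCM) of these processes needs the metric on the enlarged space of positions and mode amplitudes.

This metric was studied for one vortex by Miguélez-Caballero, Navarro-Obregón and Wereszczynski [10]. For the position $a$ and the amplitude $C$ they found $g_{aa}=M+h_1C+h_2C^2$, with $h_1$ and $h_2$ computed numerically. They showed that a moving vortex carries a nonzero $C$, observed that this does not reproduce the Lorentz contraction, and approximated the contraction by Derrick modes. They also noted that Samols' method is not directly available for excited vortices, and that the two-vortex CCM of [7] needs a similar correction. The leading coupling for a single critical string has since been derived from a worldsheet action [11]. We know of no corresponding result for $N\ge2$.

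Here we solve the problem for all $N$ at critical coupling. The main result is the Lagrangian (14), with the metric given by (15) and (16). It involves no expansion in the amplitudes. In Sec. V we then determine which modes are needed for the Lorentz contraction.

We build on several known ideas. BPS vortices with a prescribed static impurity were introduced in [12], and their Samols formula was given in [13]. The geometry behind our splitting is that of a Kähler quotient [14]. The four-derivative Lagrangian of BPS vortices was derived in [15], and the relativistic scaling model of a kink is due to Rice [16].

## II. A warm-up example: the moving kink

We first show how to measure the share of the relativistic correction that a given mode captures. In the $\phi^4$ model the static energy in the kink sector is

$$V=M+\tfrac12\|\sigma\|^2,\qquad \sigma=\phi'-1+\phi^2,\qquad M=\tfrac43 .$$

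Let $X_0=\tanh(x-a)$, and let $\mathcal D=\partial_x+2X_0$ be the linearization of $\sigma$. Write $\phi=X_0+Y$, with $Y$ orthogonal to the zero mode. In a slow motion without free oscillations, each time derivative is of order $\epsilon$ and $Y$ is of order $\epsilon^2$.

Since $\langle\dot X_0,Y\rangle=0$ at all times, $\langle\dot X_0,\dot Y\rangle=-\langle\ddot X_0,Y\rangle$. The part of $\ddot X_0$ orthogonal to $\ker\mathcal D$ is $-\mathcal D^\dagger S$, where

$$\mathcal D\mathcal D^\dagger S=-\mathcal D\ddot X_0. \tag{1}$$

Therefore

$$L=-M+\tfrac12\|\dot X_0\|^2+\langle S,\mathcal DY\rangle-\tfrac12\|\mathcal DY\|^2+O(\epsilon^6).$$

A CCM restricts $Y$ to the span $\mathcal Y$ of its massive modes. Eliminating $Y$ leaves the quartic term

$$L_4=\tfrac12\|\Pi S\|^2, \tag{2}$$

where $\Pi$ is the orthogonal projection onto $\mathcal D\mathcal Y$. The CCM agrees with the unrestricted theory at this order if and only if $S\in\mathcal D\mathcal Y$.

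For the kink, $\mathcal D\ddot X_0=-2\dot X_0^2$ and $\mathcal D\mathcal D^\dagger=-\partial_x^2+4-2\,\mathrm{sech}^2(x-a)$. Hence $S=\frac12\dot a^2\,\mathrm{sech}^2(x-a)$, and $\frac12\|S\|^2=M\dot a^4/8$, as relativity requires. The operator $\mathcal D$ maps the shape mode to $\mathrm{sech}(x-a)$, so this mode captures the fraction $3\pi^2/32\approx0.93$. This is why it mimics the contraction of the kink so well [17].

## III. $N$ vortices and their shape modes

We use $D_j=\partial_j-iA_j$, $z=x_1+ix_2$, $\partial=\partial_z$ and $\rho=|\Phi|^2$. For any vector, $\alpha_\pm=\alpha_1\pm i\alpha_2$. Integrals are over the plane, and $\langle\cdot,\cdot\rangle$ is the real $L^2$ product. The static energy is $V=E_D+E_B+E_U$, with

$$E_D=\tfrac12\int|D_j\Phi|^2,\qquad E_B=\tfrac12\int B^2,\qquad E_U=\tfrac\lambda8\int(1-\rho)^2 .$$

A velocity $W=(\delta\Phi,\alpha)$ of the configuration $X=(\Phi,A)$ has the Gauss law residual $G=\mathrm{Im}(\bar\Phi\,\delta\Phi)-\partial_j\alpha_j$. Its product with the gauge direction $(i\chi\Phi,\partial_j\chi)$ is $\int\chi G$. The gauge direction itself has residual $H\chi$, where

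$$H=-\Delta+\rho .$$

This operator is positive and invertible, because $\rho\ge0$ and $\rho\to1$ at infinity. Projecting out the gauge directions gives the kinetic energy

$$2T=\|W\|^2-\langle G,H^{-1}G\rangle. \tag{3}$$

From now on $\lambda=1$ unless stated otherwise. Then

$$V=\pi N+\tfrac12\|\sigma\|^2+\tfrac12\|\Theta\|^2,\qquad \sigma=B-\tfrac12(1-\rho),\qquad \Theta=D_+\Phi. \tag{4}$$

If $\Theta=0$ and $\Phi$ has zeros $Z_r$, then $u=\log\rho$ obeys

$$\Delta u+1+2\sigma-e^u=4\pi\sum_r\delta(z-Z_r). \tag{5}$$

For $\sigma=0$ there is a unique solution for each set of zeros, and it has $\rho<1$ [1]. We label it by a subscript $0$. It depends smoothly on the coefficients $q^i$ of $\prod_r(z-Z_r)$, and $u_0$ and its derivatives decay exponentially [1,3]. We write $v=\dot q$, and $\partial_v=v^i\partial/\partial q^i$ for the holomorphic derivative.

The linearized Bogomolny equations and the Gauss law combine into

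$$\mathcal D(\delta\Phi,\alpha_+)=\big(\bar\Phi\,\delta\Phi-i\partial_-\alpha_+,\ D_+\delta\Phi-i\Phi\alpha_+\big)=(\delta\sigma+iG,\ \delta\Theta).$$

The adjoint is

$$\mathcal D^\dagger(f,\vartheta)=(\Phi f-D_-\vartheta,\ -i\partial_+f+i\bar\Phi\vartheta). \tag{6}$$

On a BPS solution, $D_+D_-=D_-D_+-(1-\rho_0)$, so

$$\mathcal D\mathcal D^\dagger=\mathrm{diag}(H_0,K),\qquad K=1+D_+^\dagger D_+\ge1. \tag{7}$$

For a complex function $\eta$, define

$$W[\eta]=(\Phi\eta,\,-i\partial_+\eta).$$

We allow $\eta$ to be a smooth function plus a rational function of $z$ whose poles are cancelled by $\Phi$. Its derivatives $\partial_+\eta$ and $\Delta\eta$ are taken away from the poles and extended by continuity. Imaginary smooth $\eta$ give the gauge directions. On any configuration with $\Theta=0$,

$$\mathcal DW[\eta]=(H\eta,0),\qquad \langle W[f],W[\eta]\rangle=\langle f,H\eta\rangle, \tag{8}$$

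where the second identity holds for smooth decaying $f$, by integration by parts.

The zero modes are $W[\eta_0]$, with $\eta_0=\partial_vu_0$ and $H_0\eta_0=0$ [4]. Their squared norm is the Samols metric $\gamma_0(v)$. We denote their Higgs density by

$$n=\rho_0|\eta_0|^2=|\dot\Phi_0|^2 .$$

By (7), the shape modes below the threshold are $\xi=W[\psi]$, where $\psi$ is real and $H_0\psi=\omega^2\psi$ [5,6]. We normalize them by $\|\xi\|^2=\omega^2\int\psi^2=1$. Since $\rho_0<1$ and space is two-dimensional, there is always at least one [18]. The lowest is nondegenerate, and we take it to have $\psi>0$.

## IV. Moduli space of $N$ vortices with shape modes

A shape mode is an infinitesimal gauge transformation with an imaginary parameter. We exponentiate it:

$$\Phi=e^{w}\Phi_0(q),\qquad A_+=A_{0+}(q)-i\partial_+w. \tag{9}$$

Here $w$ is any smooth, real, exponentially decaying function. The choice $w=\sum_\alpha C_\alpha\psi_\alpha(x;q)$ gives a finite CCM, which agrees with $X_0+\sum_\alpha C_\alpha\xi_\alpha$ to first order.

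The first Bogomolny equation, $\Theta=0$, is preserved at every amplitude. The second is violated by

$$\sigma=-\Delta w+\tfrac12\rho_0(e^{2w}-1). \tag{10}$$

At fixed $q$, the map $w\mapsto\sigma$ is strictly monotone and has the invertible derivative $H$. So $(q,\sigma)$ can serve as coordinates on the family (9). By (5), $\sigma$ is a magnetic impurity in the sense of [12], which is now dynamical.

**The metric.** Let $q$ and $w$ depend on time. The velocity of (9) is $W[\eta_0+\dot w]$. Put

$$J=(\rho-\rho_0)\eta_0,$$

which is smooth and decaying. Then $H(\eta_0+\dot w)=H\dot w+J$, and (8) gives

$$\dot\sigma=H\dot w+\mathrm{Re}\,J,\qquad G=\mathrm{Im}\,J. \tag{11}$$

After the gauge projection, the velocity is $W[\eta]$ with

$$\eta=\eta_0+\dot w-iH^{-1}\mathrm{Im}\,J=\eta_\sigma+H^{-1}\dot\sigma,\qquad \eta_\sigma=\eta_0-H^{-1}J. \tag{12}$$

Since $H\eta_\sigma=0$, Eq. (8) shows that

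$$\langle W[f],W[\eta_\sigma]\rangle=0\quad\text{for every smooth decaying } f. \tag{13}$$

The two terms of $\eta$ are therefore orthogonal. With $\gamma_\sigma(v)=\|W[\eta_\sigma]\|^2$, the exact Lagrangian is

$$\boxed{L=\tfrac12\gamma_\sigma(v)+\tfrac12\langle\dot\sigma,H^{-1}\dot\sigma\rangle-\tfrac12\int\sigma^2-\pi N.} \tag{14}$$

It holds on the whole moduli space, including coincident vortices. Because $w$ is arbitrary, it also holds where a shape mode enters the continuum.

There are two useful expressions for $\gamma_\sigma$. By (13), $\gamma_\sigma=\langle W[\eta_0],W[\eta_\sigma]\rangle$, and (8) then gives

$$\gamma_\sigma=\gamma_0+\int(e^{2w}-1)\,n-\langle J,H^{-1}J\rangle. \tag{15}$$

The second expression is local. At fixed $\sigma$ we have $\dot u=2\,\mathrm{Re}\,\eta_\sigma$, and $\eta_\sigma$ is complex linear in $v$. Hence $\eta_\sigma=\partial_vu$ at fixed $\sigma$. Near a simple zero, write $u=\log|z-Z_r|^2+u_r$ and define

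$$a_r=u_r(Z_r),\qquad b_r=2\bar\partial u_r(Z_r),\qquad c_r=\tfrac12\bar\partial^2u_r(Z_r).$$

The integrand of $\gamma_\sigma$ equals $\partial_-(\bar\eta_\sigma\partial_+\eta_\sigma)$, and $\eta_\sigma\simeq-\dot Z_r/(z-Z_r)$. Stokes' theorem gives $\gamma_\sigma=2\pi\sum_r\dot{\bar Z}_r\,\partial_+\eta_\sigma(Z_r)$. By (5),

$$\partial_vb_r=\partial_+\eta_\sigma(Z_r)-\tfrac12\dot Z_r\,\big(1+2\sigma(Z_r)\big).$$

Thus, for distinct zeros,

$$\gamma_\sigma=\pi\sum_{r,s}\left[\big(1+2\sigma(Z_r)\big)\delta_{rs}+2\,\frac{\partial b_r}{\partial Z_s}\bigg|_\sigma\right]\dot{\bar Z}_r\dot Z_s. \tag{16}$$

This is the static impurity metric of [13]. The new point is that it forms an exact orthogonal block of the metric of vibrating vortices. Samols' method therefore survives the excitation of the modes.

**Bounds at finite amplitude.** Since $H\ge\rho$, we have $0\le\langle J,H^{-1}J\rangle\le\int|J|^2/\rho$. Inserting this in (15) gives

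$$\int(1-e^{-2w})\,n\ \le\ \gamma_\sigma-\gamma_0\ \le\ \int(e^{2w}-1)\,n. \tag{17}$$

Take $w=C\psi$ with $\psi$ the lowest mode. Then $\gamma_\sigma-\gamma_0$ is positive definite for all $C>0$ and negative definite for all $C<0$, at every point of the moduli space.

The full metric is nondegenerate at every amplitude. Indeed, $T=0$ in (14) forces $v=0$ and $\dot\sigma=0$, and then $\dot w=0$ by (11).

**The finite CCM.** Substituting (11) and (15) in (14) gives the kinetic energy directly in terms of $w$:

$$2T=\gamma_0+\int(e^{2w}-1)\,n+\langle\dot w,H\dot w\rangle+2\langle\dot w,\mathrm{Re}\,J\rangle-\langle\mathrm{Im}\,J,H^{-1}\mathrm{Im}\,J\rangle .$$

Consider one nondegenerate mode, $w=C\psi(x;q)$. To first order, $\mathrm{Re}\,J=C\psi\dot\rho_0$. The normalization gives $2\langle\psi,H_0\dot\psi\rangle=-\int\dot\rho_0\psi^2$, and the Hellmann–Feynman formula gives $\int\dot\rho_0\psi^2=2\dot\omega/\omega$. Hence

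$$2T=\gamma_0+\dot C^2+2C\left[\int\psi\,n+\dot C^2\!\int\rho_0\psi^3+\dot C\,\frac{\dot\omega}{\omega}\right]+O(C^2). \tag{18}$$

The potential is $\pi N+\frac12\omega^2C^2+O(C^3)$. So the constant $h_1$ of [10] becomes a Hermitian form on the $N$-vortex moduli space, and a slow motion carries the amplitude $C_0$, where

$$h_1(v)=2\int\psi\,|\dot\Phi_0|^2,\qquad C_0=\frac{h_1(v)}{2\omega^2}+O(v^4). \tag{19}$$

For the lowest mode, $h_1(v)>0$ for every $v\ne0$. This provides the correction to the CCM of [7] that was called for in [10].

**Rigid motion.** Translate an arbitrary configuration along $x_1$, at any $\lambda$. In components $(\Phi,A_1,A_2)$ the covariant velocity is $-\dot a\,\tau$, where $\tau=(D_1\Phi,0,B)$. Its Gauss residual is $\dot a\,\mathcal E$, where

$$\mathcal E=\partial_2B-\mathrm{Im}(\bar\Phi D_1\Phi)=\frac{\delta V}{\delta A_1}.$$

By (3),

$$g_{aa}=\int\big(|D_1\Phi|^2+B^2\big)-\langle\mathcal E,H^{-1}\mathcal E\rangle. \tag{20}$$

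In [10] the translated excited vortex is taken to satisfy the Gauss law. However, $\mathcal E=C\omega^2\xi_{A_1}+O(C^2)$ does not vanish. The last term of (20) must therefore be kept, and it lowers $h_2$.

For the family (9), $|D_1\Phi|=|D_2\Phi|$ and $\int|D_j\Phi|^2=\int B\rho$. Also $\rho=1-2B+2\sigma$, and $\mathcal E=\partial_2\sigma$ by (4). The inertial mass of any excited $N$-vortex in this family is thus exactly

$$g_{aa}=\pi N+\int\sigma B-\langle\partial_2\sigma,H^{-1}\partial_2\sigma\rangle. \tag{21}$$

For $w=C\psi$, the coefficients of $C$ and $C^2$ are

$$h_1=\omega^2\!\int\psi B_0,\qquad h_2=\int\big(\rho_0B_0\psi^2+\omega^2|\nabla\psi|^2\big)-\omega^4\langle\partial_2\psi,H_0^{-1}\partial_2\psi\rangle .$$

Unlike $h_1$, the coefficient $h_2$ depends on how the mode is continued to finite amplitude.

For the unit vortex at any $\lambda$, Eq. (20) reads $g_{aa}=V+E_B-E_U+O(C^2)$. The quantity $2(E_B-E_U)$ is the derivative of $V$ along the dilation $d=(x_jD_j\Phi,\,x_jF_{jl})$, so it equals $C\omega^2\langle\xi,d\rangle+O(C^2)$. Hence

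$$h_1=\tfrac12\omega^2\langle\xi,d\rangle .$$

At $\lambda=1$, the overlap $\frac12\langle\xi,d\rangle$ is the coupling $\kappa_S$ of [11].

## V. Derrick modes

**Slow motion of $N$ vortices.** We now apply Sec. II, with $Y$ orthogonal to the zero modes and to the gauge directions. The Gauss residual of the total velocity is $O(\epsilon^3)$. The last term of (3) is then $O(\epsilon^6)$, and (1) and (2) hold unchanged.

Differentiating $\mathcal D\dot X_0=0$ in time and using (7), we find $S=(\sigma_v,\Theta_v)$ with

$$H_0\sigma_v=n,\qquad K\Theta_v=-2\Phi_0\,\eta_0\,\partial_+\eta_0. \tag{22}$$

These are the amounts by which moving vortices violate the two Bogomolny equations.

Both equations can be solved in terms of $u_0$. Applying $\bar\partial_v$ to $H_0\eta_0=0$ gives $\sigma_v=-\partial_v\bar\partial_vu_0$. Next, let

$$\nabla_v^2=v^iv^j(\partial_i\partial_j-\Gamma^l_{ij}\partial_l)$$

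be the holomorphic Hessian of the Kähler metric $\gamma_0$. Along a geodesic, $\dot\eta_0=\nabla_v^2u_0-\sigma_v$ and $\ddot X_0=-\mathcal D^\dagger S$. Comparing $\ddot A_+=-i\partial_+\dot\eta_0$ with (6) gives

$$\bar\Phi_0\,\Theta_v=\partial_+\nabla_v^2u_0. \tag{23}$$

The full quartic term is $\frac12\|\sigma_v\|^2+\frac12\|\Theta_v\|^2$. A general expression for this term was found in [15], and we use it only as the benchmark for a CCM.

Shape modes, and more generally all deformations (9), have $\mathcal DY=(\delta\sigma,0)$. By (2), any CCM built from them misses at least $\frac12\|\Theta_v\|^2$. This deficit is strictly positive for every $N$, every $q$ and every $v\neq0$. Otherwise (22) would give $\partial_+\eta_0=0$ on the open set where $\Phi_0\eta_0\ne0$. Then $\rho_0\eta_0=\Delta\eta_0=0$ there, which is a contradiction.

For the unit vortex with its shape mode, the captured fraction is $h_1^2/(\omega^2M)=\omega^2\kappa_S^2/\pi$. The values $\omega\approx0.882$ and $\kappa_S\approx1.2005$ reported in [11] give $0.36$, against $0.93$ for the kink.

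By (2), a CCM is correct at order $v^4$ if and only if its massive modes contain

$$Y_v=\mathcal D^\dagger\big(H_0^{-1}\sigma_v,\,K^{-1}\Theta_v\big)\quad\text{for all }v. \tag{24}$$

As $Y_v$ is quadratic in $v$, at most $N(2N+1)$ modes are needed. They are the multi-vortex Derrick modes. For one vortex moving along $x_1$, $S=\frac12v^2(B_0,D_1\Phi_0)$ and $Y_v=\frac12v^2x_1\tau$, which is the Derrick mode of [10].

The contraction of each core is again given by local data. Near a simple zero, the deformed Higgs field is proportional to $\delta z+\mu_r\,\delta\bar z$, where $\mu_r=D_+\Phi/D_-\Phi$ at that zero. The core is an ellipse with axis ratio $(1-|\mu_r|)/(1+|\mu_r|)$. Apply $\bar\partial$ to (23) at $Z_r$ and use $|\partial\Phi_0|^2=e^{a_r}$. To leading order this gives

$$\mu_r=e^{-a_r}\,\bar\partial^2\nabla_v^2u_r(Z_r).$$

Now $4\partial\bar\partial u_r=\rho_0-1$ and $\rho_0=|z-Z_r|^2e^{u_r}$. Hence, at $z=Z_r$,

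$$\partial\bar\partial^2u_r=0,\qquad \partial^2\bar\partial^2u_r=\tfrac14e^{a_r},\qquad \partial_v\partial\bar\partial^2u_r=-\tfrac14\dot Z_re^{a_r}.$$

The chain rule then yields $2\nabla_v^2c_r=\bar\partial^2\nabla_v^2u_r-\frac14\dot Z_r^2e^{a_r}$. Therefore

$$\mu_r=\tfrac14\dot Z_r^2+2e^{-a_r}\nabla_v^2c_r+O(v^4). \tag{25}$$

The first term is the Lorentz contraction of a free vortex. The second is the distortion caused by the other vortices.

**Finite velocity.** The failure of the shape modes persists at all amplitudes and momenta. Consider any CCM whose configurations obey $\int|D_1\Phi|^2=\int|D_2\Phi|^2$. This covers two classes:

- the family (9), for which $M=\pi N$;
- all axially symmetric unit vortex profiles at any $\lambda$, for which $M=M(\lambda)$ is the minimum of $V$ in the class, attained by the vortex [19].

In both classes $\|\tau\|^2=E_D+2E_B$. The momentum along $x_1$ is $P=-\langle\dot X,\tau\rangle$, where $\dot X$ obeys the Gauss law. For any number $|v|<1$, the inequality $\|\dot X+v\tau\|^2\ge0$ gives

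$$E=T+V\ \ge\ vP+(1-\tfrac12v^2)E_D+(1-v^2)E_B+E_U .$$

Put $k=\sqrt{1-v^2}$. Rescaling the configuration by $x\to\sqrt k\,x$ produces the static energy $E_D+kE_B+E_U/k$, which is at least $M$. Since $1-\frac12v^2-k=\frac12(1-k)^2$, the choice $v=P/\sqrt{M^2+P^2}$ yields

$$E\ \ge\ \sqrt{M^2+P^2}+\frac{E_D}{2}\left(1-\frac{M}{\sqrt{M^2+P^2}}\right)^2. \tag{26}$$

Every such CCM thus lies strictly above the relativistic dispersion relation at every $P\neq0$, however many modes it contains.

For small $P$, the last term is $E_Dv^4/8$, evaluated on the static vortex. That solution has $E_B=E_U=\lambda M'(\lambda)$, so $M-E_D=2\lambda M'(\lambda)$. Radial modes can therefore supply at most the fraction $2\,d\log M/d\log\lambda$ of the term $Mv^4/8$. In particular, the shape mode obeys

$$h_1^2\le2\lambda\,\omega^2M'(\lambda).$$

One further coordinate removes the obstruction for uniform motion. Take a static vortex solution $X_0$ at any $\lambda$, and set $y=(\Lambda(x_1-a),x_2)$ and

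$$\Phi=\Phi_0(y),\qquad A_1=\Lambda A_{0,1}(y),\qquad A_2=A_{0,2}(y). \tag{27}$$

The covariant velocity is $\dot y_1\,\tau(y)$, where $\dot y_1=-\Lambda\dot a+y_1\dot\Lambda/\Lambda$ does not depend on $y_2$. Its Gauss residual is $-\dot y_1\mathcal E(y)$, which vanishes because $X_0$ is a static solution.

The potential has the form $\Lambda V_1+V_2/\Lambda$, with $V_1=\frac12\|\tau\|^2$. Stationarity at $\Lambda=1$ gives $V_1=V_2=M/2$. Choose the origin so that $\int y_1|\tau|^2=0$, and put $Q=\int y_1^2|\tau|^2$. Then

$$L=\frac12M\Lambda\dot a^2+\frac{Q\dot\Lambda^2}{2\Lambda^3}-\frac M2\left(\Lambda+\frac1\Lambda\right). \tag{28}$$

This is Rice's kink Lagrangian [16], which therefore holds for vortices with the Gauss law exactly satisfied. Its stationary solution $\dot a=v$, $\Lambda=(1-v^2)^{-1/2}$ is the boosted vortex, with $E=\sqrt{M^2+P^2}$.

Finally, suppose the unit vortex has a shape mode $\xi$. Replace $X_0$ in (27) by $X_0+C\xi$, and use the kinetic energy (3). The resulting CCM has coordinates $(a,\Lambda,C)$. The directions $\Lambda$ and $C$ are independent, because $x_1\tau$ is not axially symmetric.

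The boosted vortex lies in this family, at $C=0$. It is a stationary point of the full action, and hence of the restricted one. Likewise, $\xi\cos\omega t$ solves the linearized field equations and is tangent to the family, so $\omega$ is an exact normal frequency of the CCM. The two-Derrick-mode model of [10] also has three coordinates, but it reproduces both properties only approximately.

## VI. Summary

We have extended the moduli space metric of the excited vortex to any number of BPS vortices, any set of shape modes and any amplitude. In the coordinates $(q,\sigma)$, the metric is block diagonal and the potential is quadratic, Eq. (14). This gives the finite-amplitude bounds (17), the amplitude (19) carried by moving vortices, and the exact inertial mass (21).

Shape modes cannot account for the Lorentz contraction, because they preserve the first Bogomolny equation while moving vortices violate it. Equation (26) bounds the resulting error from below at every momentum. The modes (24) remove it at order $v^4$ for arbitrary $N$-vortex motion, and (27) removes it at all velocities for uniform motion.

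These results concern the reduced Lagrangians and their slow-motion expansion. We have not proved error estimates for solutions of the field equations, and a finite CCM omits radiation. A natural next step is to compare the corrected two-vortex model with the simulations of [8,9].
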